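\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[table]{xcolor}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\ILS}{ILS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Latin squares with disjoint subsquares by edge-colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An incomplete latin square is a latin square with pairwise disjoint subsquares of prescribed orders $h_1\geq\dots\geq h_k$. Kemp proved that one of order $n$ exists whenever $n\geq h_1+\sum_{i=1}^kh_i$. In this paper we give a short proof of that theorem. The subsquares are added one at a time, by the same step for every choice of orders, and the only results assumed are the edge-colouring theorem for bipartite multigraphs and Ryser's theorem on latin rectangles. The proof also gives more: it is enough that $n\geq h_1+\dots+h_{i-1}+2h_i+h_{i+1}$ for $1\leq i\leq k$, where $h_{k+1}=0$.
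\end{abstract}

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$. A \emph{latin square} of order $n$ is an $n\times n$ array on $n$ symbols in which no row or column repeats a symbol. If some $h$ rows and $h$ columns meet in a latin square of order $h$, we call it a \emph{subsquare}. Two subsquares are \emph{disjoint} when they have no row, column or symbol in common.

Following \cite{kemp}, an \emph{incomplete latin square} $\ILS(n;h_1\dots h_k)$ is a latin square of order $n$ that contains pairwise disjoint subsquares of orders $h_1,\dots,h_k$. We always take $k\geq1$ and $h_1\geq\dots\geq h_k>0$. Figure~\ref{fig:example} gives an example.

\begin{figure}[h]
\centering
$\begin{array}{|c|c|c|c|c|}\hline
\cellcolor{lightgray}1 & \cellcolor{lightgray}2 & 4 & 3 & 5\\ \hline
\cellcolor{lightgray}2 & \cellcolor{lightgray}1 & 5 & 4 & 3\\ \hline
4 & 5 & \cellcolor{lightgray}3 & 1 & 2\\ \hline
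3 & 4 & 2 & 5 & 1\\ \hline
5 & 3 & 1 & 2 & 4\\ \hline
\end{array}$
\caption{An incomplete latin square with $n=5$, $h_1=2$ and $h_2=1$}
\label{fig:example}
\end{figure}

When $n=\sum_{i=1}^kh_i$ the square is called a \emph{realization}. The existence problem for realizations goes back to Fuchs (see \cite{keedwell}). It was solved for subsquares of two orders by Heinrich \cite{heinrich} and by Kuhl and Schroeder \cite{kuhl}. Kemp and Lefevre \cite{kemplefevre} showed that a realization exists whenever $h_1=h_2=h_3$, as Colbourn had conjectured.

For larger $n$, Evans \cite{evans} showed that a proper subsquare of order $h_1$ is possible exactly when $n\geq 2h_1$. Kemp and Lefevre deduced from their theorem that $n\geq 2h_1+\sum_{i=1}^kh_i$ suffices for any number of subsquares, and suggested that $2h_1$ could be lowered to $h_1$. Kemp confirmed this.

\begin{theorem}[\cite{kemp}]
\label{thm:kemp}
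If $n\geq h_1+\sum_{i=1}^kh_i$, then an $\ILS(n;h_1\dots h_k)$ exists.
\end{theorem}

The only earlier proof we know of is the one in Section~5 of \cite{kemp}. It starts from two circulant constructions, one for odd orders (taken from \cite{kemplefevre}) and one for even orders. These are enlarged using Hilton's outline squares \cite{hilton}, known families of realizations and five explicit arrays, in several cases that depend on the relative sizes of the subsquares.

The proof given here is a single induction on the subsquares, and uses none of those constructions. In Section~\ref{sec:tools} we collect the facts that we need about edge-colourings and partial latin squares. In Section~\ref{sec:construction} we show how to add one subsquare, and obtain Theorem~\ref{thm:kemp} in a stronger form.

\section{Edge-colourings and partial latin squares}
\label{sec:tools}

We assume two classical results.

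\begin{theorem}[Ryser \cite{ryser}]
\label{thm:ryser}
Let $m\leq n$, and let $A$ be an $m\times m$ array filled with symbols from $[n]$, with no symbol repeated in a row or column. Then $A$ extends to a latin square of order $n$ if and only if every symbol of $[n]$ occurs at least $2m-n$ times in $A$.
\end{theorem}

\begin{theorem}[de Werra \cite{dewerra}]
\label{thm:dewerra}
For any $f\geq1$, the edges of a bipartite multigraph can be coloured from $[f]$ so that, at each vertex, the numbers of edges of any two colours differ by at most one.
\end{theorem}

Theorem~\ref{thm:dewerra} is K\"onig's edge-colouring theorem \cite{konig}, applied after splitting each vertex into vertices of degree $f$ and at most one of smaller degree. Its use in building latin squares is familiar from the work of Hilton \cite{hilton}.

An edge-colouring is \emph{proper} if every colour class is a matching, and a vertex \emph{sees} the colours of its edges. Colour classes and matchings may be empty. Our first lemma colours a chain of bipartite graphs so that consecutive colourings agree. A graph that occurs twice in the chain receives two colourings.

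\begin{lemma}
\label{lemma:chain}
Let $f,t\geq1$, and for $i\in[t]$ let $G_i$ be a bipartite graph with parts $V_{i-1}$ and $V_i$ and maximum degree at most $f$. Then $G_1,\dots,G_t$ have proper edge-colourings from $[f]$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for $0<i<t$ and $v\in V_i$, one of the sets of colours seen by $v$ in $G_i$ and in $G_{i+1}$ contains the other;
\item the $f$ colour classes of $G_1$ differ in size by at most one, and so do those of $G_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take vertex-disjoint copies of the graphs. For $0<i<t$ and $v\in V_i$, join the copies of $v$ in $G_i$ and $G_{i+1}$ by parallel edges until one of them has degree $f$. Join a new vertex $\alpha$ to each vertex of the part $V_0$ of $G_1$ by enough edges to raise the degree of that vertex to $f$. Do the same with a new vertex $\omega$ and the part $V_t$ of $G_t$. The vertices lie in successive layers (first $\alpha$, then the two parts of each $G_i$ in turn, then $\omega$) and all edges join consecutive layers. This multigraph is therefore bipartite, and we colour it by Theorem~\ref{thm:dewerra}.

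No colour is repeated at a vertex other than $\alpha$ or $\omega$. Of two joined copies of $v$, one of degree $f$ sees in its own graph every colour that is absent from the joining edges, and the other can see only such colours in its graph. This gives (1). A colour that occurs $a$ times at $\alpha$ occurs $|V_0|-a$ times in $G_1$, and similarly for $\omega$ and $G_t$. This gives (2).
\end{proof}

The next lemma is the Mendelsohn--Dulmage theorem \cite{md} when $j=1$. The general case is also standard, and we include its proof.

\begin{lemma}
\label{lemma:md}
Let $X$ and $Y$ be sets of edges, each of maximum degree at most $j$, in a bipartite graph with parts $R$ and $C$. Then there is a set of edges $Z$ of maximum degree at most $j$ with $\deg_Z\geq\deg_X$ on $R$ and $\deg_Z\geq\deg_Y$ on $C$.
\end{lemma}
\begin{proof}
Consider the sets $Z$ of maximum degree at most $j$ with $\deg_Z\geq\deg_X$ on $R$. The set $X$ is one of them. Choose one with $|Z\cap Y|$ as large as possible, and suppose that $\deg_Z(c)<\deg_Y(c)$ for some $c\in C$. Add to $Z$ an edge $rc\in Y\setminus Z$. If $r$ now has degree $j+1$, delete an edge at $r$ that is not in $Y$. The new set contradicts the choice of $Z$.
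\end{proof}

We regard a \emph{partial latin square} $P$ of order $m\geq0$ as a set of edge-disjoint triangles in the complete tripartite graph whose parts $R$, $C$ and $S$ consist of $m$ rows, $m$ columns and $m$ symbols. The triangle $rcs$ records that cell $(r,c)$ contains $s$. The edges that lie in no triangle of $P$ form its \emph{leave} $G$, which is the union of three bipartite graphs $G_{RC}$, $G_{RS}$ and $G_{CS}$. Each of these has $e=m^2-|P|$ edges.

If a vertex $v$ lies in $m-d(v)$ triangles of $P$, we call $d(v)$ its \emph{deficiency}. Note that $v$ has degree $d(v)$ in both of the bipartite graphs that contain it.

\begin{definition}
For integers $f\geq1$ and $h\geq0$, a partial latin square of order $m$ is \emph{$(f,h)$-admissible} if
\[
d(v)\leq f\ \text{ for every vertex $v$,}\qquad\text{and}\qquad e\geq f(m-f+h).
\]
\end{definition}

For $h=0$ these are the conditions in Cruse's symmetric form of Ryser's theorem \cite{cruse}, and the following lemma is a special case of his result.

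\begin{lemma}
\label{lemma:complete}
An $(f,0)$-admissible partial latin square of order $m$ is contained in a latin square of order $m+f$.
\end{lemma}
\begin{proof}
The empty cells are the edges of $G_{RC}$. By Lemma~\ref{lemma:chain} with $t=1$, they split into $f$ matchings, each of size at least $\lfloor e/f\rfloor\geq m-f$. Fill each matching with its own new symbol. An old symbol $v$ occurs $m-d(v)\geq m-f$ times. Since $m-f=2m-(m+f)$, Theorem~\ref{thm:ryser} applies.
\end{proof}

In the resulting square, the new rows and new columns meet in $e-f(m-f)$ cells that contain new symbols. So $(f,h)$-admissibility asks for $h$ such cells per new row on average, which is the number needed in a row of a further subsquare of order $h$.

\section{An inductive construction for incomplete latin squares}
\label{sec:construction}

We enlarge a partial latin square in stages while keeping inequalities of Ryser's type true. This is an established strategy for embedding problems; see, for example, Andersen, Hilton and Rodger \cite{ahr}. In our case each stage adds a subsquare of order $h$ and prepares for the next one, of order $h'$. The parameter $f$ counts the rows that are still to be added.

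Every new row, column or symbol is attached to a matching in the leave, so we need $3h$ matchings. They would be easy to find if $f\geq 3h$ and the leave had a colouring with equal classes in which every vertex saw the same colours in both of its graphs: we could take three disjoint sets of $h$ colours, one for each graph. Lemma~\ref{lemma:chain} gives this agreement only along an open chain, and $f$ may be less than $3h$. We therefore colour twice, and use Lemma~\ref{lemma:md} to reconcile the ends of the second chain.

\begin{lemma}
\label{lemma:matchings}
Let $h\geq1$, $h\geq h'\geq0$ and $f\geq 2h+h'$. Let $P$ be an $(f,h)$-admissible partial latin square of order $m$, and put $q=m-f+h$. Then the leave of $P$ contains $3h$ edge-disjoint matchings, $h$ in each of $G_{RC}$, $G_{RS}$ and $G_{CS}$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item each matching has at least $q$ edges;
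\item each vertex $v$ is covered by at least $d(v)-(f-2h)$ of the matchings;
\item the matchings have at most $e-(f-2h-h')q+(h-h')m$ edges in total.
\end{enumerate}
\end{lemma}
\begin{proof}
By admissibility, $e\geq fq$ and the three graphs have maximum degree at most $f$. We select the matchings in three steps.

\medskip
\noindent\textbf{Step 1: $h'$ matchings in $G_{RC}$.}
Apply Lemma~\ref{lemma:chain}, with $f$ colours, to the chain $G_{RS},G_{RC},G_{CS}$, whose successive parts are $S,R,C,S$. A vertex of $R\cup C$ has the same degree in its two graphs, so it sees the same colours in both. Hence each colour has the same number of edges in all three graphs, and this number is at least $\lfloor e/f\rfloor\geq q$.

Select the classes of the first $h'$ colours in $G_{RC}$. Then delete these $h'$ colours from all three graphs, call what remains $G'$, and put $f'=f-h'\geq 2h$. The graphs $G'_{RC}$, $G'_{RS}$ and $G'_{CS}$ have maximum degree at most $f'$, and they have the same number $e'\geq f'q$ of edges. The selected matchings have $e-e'$ edges in total.

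A vertex $v\in R\cup C$ has the same degree $d'(v)$ in both of its graphs in $G'$, and is covered by $d(v)-d'(v)$ selected matchings. A vertex $v\in S$ has degree at least $d(v)-h'$ in both of its graphs in $G'$.

\medskip
\noindent\textbf{Step 2: $h$ matchings in each of $G_{RS}$ and $G_{CS}$.}
Discard the old colours. Apply Lemma~\ref{lemma:chain}, with $f'$ colours, to the chain $G'_{RC},G'_{RS},G'_{CS},G'_{RC}$, whose successive parts are $C,R,S,C,R$. This gives a \emph{first} and a \emph{last} colouring of $G'_{RC}$. Each vertex of $R$ sees the same colours in $G'_{RS}$ as in the first colouring, and each vertex of $C$ sees the same colours in $G'_{CS}$ as in the last. Hence every class of all four colourings has at least $\lfloor e'/f'\rfloor\geq q$ edges.

Take disjoint sets $I$ and $J$ of $h$ colours each. Select the classes of $G'_{RS}$ with colours in $I$ and the classes of $G'_{CS}$ with colours in $J$. Averaged over all such pairs $(I,J)$, the total size of these classes is $2he'/f'$. We can therefore fix $I$ and $J$ so that the total is at most
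\[
\frac{2he'}{f'}=e'-(f'-2h)\frac{e'}{f'}\leq e'-(f-2h-h')q.
\]

For $v\in S$, the two sets of colours seen by $v$ are nested, so they have at least $d(v)-h'$ colours in common. Only $f'-2h$ colours lie outside $I\cup J$. Thus $v$ is covered by at least $d(v)-h'-(f'-2h)=d(v)-(f-2h)$ selected matchings, which is (b) for $S$.

\medskip
\noindent\textbf{Step 3: $h-h'$ more matchings in $G_{RC}$.}
Put $j=h-h'$, and take subsets $I_0\subseteq I$ and $J_0\subseteq J$ of size $j$. In $G'_{RC}$, let $X$ be the set of edges whose first colour is in $J_0$, and let $Y$ be the set of edges whose last colour is in $I_0$. Let $Z\subseteq G'_{RC}$ be given by Lemma~\ref{lemma:md}. Summing degrees over $R$ gives $jq\leq|X|\leq|Z|\leq jm$. So $Z$ splits into $j$ matchings with at least $q$ edges each, by Lemma~\ref{lemma:chain} with $t=1$ (if $j=0$, then $Z$ is empty). Select these. They lie in $G'$, so they share no edge with the matchings of Step~1.

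\medskip
We now have $h$ matchings in each graph, and (a) holds. Adding the bounds on the numbers of edges in the three steps gives (c). It remains to check (b) on $R\cup C$.

A vertex $v\in R$ sees $d'(v)$ colours in $G'_{RS}$, and the same ones in the first colouring. Those in $I$ count the matchings of Step~2 that cover $v$. Those in $J_0$ number $\deg_X(v)$, and $v$ is covered by $\deg_Z(v)\geq\deg_X(v)$ matchings of Step~3. Exactly $f'-h-j=f-2h$ colours lie outside $I\cup J_0$, so Steps~2 and~3 cover $v$ at least $d'(v)-(f-2h)$ times. Step~1 covers it a further $d(v)-d'(v)$ times, which gives (b). For $v\in C$ the same argument applies with $G'_{CS}$, the last colouring, $Y$ and $J\cup I_0$.
\end{proof}

The three conclusions of Lemma~\ref{lemma:matchings} are exactly what is needed to keep the square admissible.

\begin{lemma}
\label{lemma:step}
Let $h\geq1$, $h\geq h'\geq0$ and $f\geq 2h+h'$. Every $(f,h)$-admissible partial latin square $P$ of order $m$ is contained in an $(f-h,h')$-admissible partial latin square $P^*$ of order $m+h$ in which the new rows, columns and symbols form a subsquare of order $h$.
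\end{lemma}
\begin{proof}
Take the matchings of Lemma~\ref{lemma:matchings}, and let $N$ be their total number of edges. Add a new symbol for each matching in $G_{RC}$, a new column for each matching in $G_{RS}$, and a new row for each matching in $G_{CS}$. For each new vertex $w$ and each edge $uv$ of its matching, add the triangle $uvw$. Finally, add any latin square of order $h$ on the new rows, columns and symbols. All triangles are edge-disjoint, so this defines a partial latin square $P^*$.

Put $g=f-h$, so that $m=q+g$. By (a), a new vertex lies in at least $q+h$ triangles, so its deficiency is at most $m-q=g$. By (b), an old vertex $v$ has deficiency at most
\[
d(v)+h-\big(d(v)-(f-2h)\big)=g.
\]
By (c),
\begin{align*}
(m+h)^2-|P^*| &= e+2mh-N\\
&\geq (g-h-h')q+(h+h')m\\
&= g(q+h+h') = g\big((m+h)-g+h'\big).
\end{align*}
Hence $P^*$ is $(g,h')$-admissible.
\end{proof}

Starting from the empty square, we now add the subsquares in decreasing order of size.

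\begin{theorem}
\label{thm:main}
Let $h_1\geq\dots\geq h_k>0$ and $h_{k+1}=0$. If
\[
n\geq h_1+\dots+h_{i-1}+2h_i+h_{i+1}\qquad\text{for all } i\in[k],
\]
then an $\ILS(n;h_1\dots h_k)$ exists.
\end{theorem}
\begin{proof}
Put $f_i=n-(h_1+\dots+h_{i-1})$, so that $f_i\geq 2h_i+h_{i+1}$ for $i\in[k]$. The partial latin square of order $0$ is $(f_1,h_1)$-admissible, since $0\geq n(h_1-n)$. For $i=1,\dots,k$ in turn, Lemma~\ref{lemma:step} extends an $(f_i,h_i)$-admissible square to an $(f_{i+1},h_{i+1})$-admissible square, and adds a subsquare of order $h_i$ on new rows, columns and symbols. The last square has order $n-f_{k+1}$ and is $(f_{k+1},0)$-admissible. By Lemma~\ref{lemma:complete} it is contained in a latin square of order $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kemp}]
For every $i\in[k]$,
\[
h_1+\dots+h_{i-1}+2h_i+h_{i+1}\leq h_i+\sum_{\ell=1}^kh_\ell\leq h_1+\sum_{\ell=1}^kh_\ell\leq n,
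\]
so Theorem~\ref{thm:main} applies.
\end{proof}

Theorem~\ref{thm:main} also settles existence when the excess $n-\sum_{i=1}^kh_i$ is only known to be at least $h_2$. The case $k=2$ of the next result is in \cite{kemp}.

\begin{theorem}
Let $k\geq2$ and $n\geq h_2+\sum_{i=1}^kh_i$. Then an $\ILS(n;h_1\dots h_k)$ exists if and only if $n\geq 2h_1+h_2$.
\end{theorem}
\begin{proof}
A column of the second subsquare meets the rows of the first in $h_1$ distinct symbols, and these belong to neither subsquare. So $n\geq 2h_1+h_2$ is necessary. Conversely, this inequality is the condition of Theorem~\ref{thm:main} for $i=1$, and the conditions for $i\geq2$ hold because $h_i\leq h_2$.
\end{proof}

\end{document}
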